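\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\fp}[1]{\left[#1\right]}
\newcommand{\ip}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Za}{\mathcal{Z}_{\alpha}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\kEXP}{k\text{-}\mathsf{EXP}}
\newcommand{\kNEXP}{k\text{-}\mathsf{NEXP}}
\newcommand{\AEXP}{\mathsf{2AEXP}_{\mathrm{pol}}}
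\newcommand{\Tower}{\mathsf{TOWER}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Read}{Read}
\DeclareMathOperator{\Code}{Code}

\begin{document}

\title[Complexity of the integers with a Beatty function]{The exact complexity of the additive structure of integers with a Beatty function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the theory of $\Za=\langle\ZZ,+,-,0,1,f\rangle$, where $f(x)=\ip{\alpha x}$, and of each of its quantifier alternation fragments. For an algebraic irrational $\alpha$ it is that of Presburger arithmetic, at every level. For a transcendental $\alpha$ the theory is never elementary: every two quantifier blocks cost one exponential. Matching upper bounds hold when $\alpha$ is polynomial-time computable and of finite transcendence type, as $e$, $\pi$ and $\log 2$ are. The same growth governs the length of the existential formulas provided by model-completeness.
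\end{abstract}

\subjclass[2020]{Primary 03B25; Secondary 03C10, 03D15, 11U05}
\keywords{Beatty sequence, Kronecker's lemma, Model-completeness, Quantifier alternation, Non-elementary complexity}
\maketitle

\section{Introduction}

Fix an irrational real number $\alpha$, and consider the structure $\Za=\langle\ZZ,+,-,0,1,f\rangle$ with $f(x)=\ip{\alpha x}$. Khani, Valizadeh and Zarei proved in \cite{KVZ} that for a transcendental $\alpha$ the theory of $\Za$ is model-complete, and that it is decidable if $\alpha$ is also computable. Their theorem puts no bound on the cost of either conclusion. Here we prove both conclusions with optimal bounds.

Two lines of research lead to this problem. The first is the model theory of Beatty sequences. The function $f$ for the golden ratio was studied in \cite{KZ}, and predicates for Beatty sequences in \cite{GO}. Decidability in the presence of the order was obtained in \cite{H} for quadratic $\alpha$; see also \cite{Sturm,KVZ2}.

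The second is the complexity of additive theories. Following Fischer and Rabin \cite{FR}, Berman \cite{Berman} found the exact complexity of Presburger arithmetic, and Haase \cite{Haase} found that of its alternation fragments. Chistikov, Haase, Hadizadeh and Mansutti \cite{CHHM} showed that removing the order does not make the full theory easier. Hieronymi, Nguyen and Pak \cite{HNP} studied linear inequalities with coefficients in $\ZZ[\alpha]$. For quadratic $\alpha$, their algorithm decides $\Th(\Za)$ in time given by a tower of exponentials whose height is the number of quantifier blocks. For algebraic $\alpha$ of higher degree their ordered theory is undecidable. We know of no other upper bound for $\Th(\Za)$, and of no lower bound beyond the one inherited from $\langle\ZZ,+,0,1\rangle$.

Our Main Theorem gives the following table, in which $k\geq1$. The classes are recalled at the end of this introduction.

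\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cccc}
 & $\Sigma_1$ & $\Sigma_{2k}$ & $\Sigma_{2k+1}$ & all sentences\\ \hline
$\alpha$ algebraic & $\NP$ & $\Sigma_{2k-1}^{\EXP}$ & $\Sigma_{2k}^{\EXP}$ & $\AEXP$\\
$\alpha$ transcendental & $\NP$ & $\kNEXP$ & $\Sigma_2^{\kEXP}$ & $\Tower$
\end{tabular}
\end{center}

\smallskip
The first row consists of completeness results, and it coincides with the row for Presburger arithmetic. In the second row, hardness holds for every transcendental $\alpha$. Completeness holds if $\alpha$ is polynomial-time computable and of finite type (Definition \ref{dfn-type}), and some such hypothesis is necessary (Proposition \ref{prop-liouville}). In particular, \emph{$\Th(\Za)$ is decidable in elementary time if and only if $\alpha$ is algebraic.}

The reason for the difference between the rows is that, for a transcendental $\alpha$, a single integer can store arbitrarily many decimal parts. As in \cite{KVZ}, we write $\fp{x}=x-\ip{x}$.

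\begin{fact}[{Kronecker; \cite[Theorem 442]{HW}}]\label{fact-kron}
If $1,\theta_1,\ldots,\theta_r$ are linearly independent over $\QQ$, then the tuples $(\fp{\theta_1z},\ldots,\fp{\theta_rz})$ with $z\in\ZZ$ are dense in $[0,1]^r$.
\end{fact}

For $i\in\NN$ put $\beta_i=\fp{\alpha}+i+1$ and $f_i(x)=\ip{\beta_ix}$. The function $f_i$ is strictly increasing. The \emph{$i$-th entry} $z_{(i)}$ of an integer $z$ is the unique $x$ with $f_i(x)\leq z<f_i(x+1)$.

\begin{prop}\label{prop-store}
If $\alpha$ is transcendental, then for every $M$ the tuples $(\fp{\alpha z_{(i)}})_{i<M}$ with $z\in\ZZ$ are dense in $[0,1]^M$.
\end{prop}

\begin{proof}
The numbers $1/\beta_i$ are rational functions of $\alpha$ with distinct poles, so $1,1/\beta_0,\ldots,1/\beta_{M-1}$ are linearly independent over $\QQ$. Given $t_i\in(0,1)$, choose $z$ with each $\beta_i\fp{-z/\beta_i}$ close to $t_i$. For $x=\lceil z/\beta_i\rceil$ this number is $\beta_ix-z$. Hence $f_i(x)=z$ and $z_{(i)}=x$, and $\fp{\alpha x}=\fp{\beta_ix}$ is close to $t_i$.
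\end{proof}

The proof of the Main Theorem goes as follows.
\begin{itemize}
\item[Step 1.] We rewrite formulas in terms of linear forms, and make Kronecker's lemma quantitative (Section \ref{sec-forms}).
\item[Step 2.] We replace a whole block of existential quantifiers by finitely many tests (Section \ref{sec-exist}).
\item[Step 3.] For a transcendental $\alpha$ we use the tests to remove blocks one at a time. The number of auxiliary variables and the size of the coefficients grow exponentially in turn (Section \ref{sec-trans}).
\item[Step 4.] For an algebraic $\alpha$ we use the tests to bound the quantifiers (Section \ref{sec-alg}).
\item[Step 5.] We use Proposition \ref{prop-store} to pass, with two quantifier blocks, from multiplication by the numbers below $M$ to multiplication by those below $2^M$. This gives the lower bounds (Section \ref{sec-lower}).
\end{itemize}

\begin{convention}\hfil
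\begin{itemize}
\item[(1)] The language is $\LL=\{+,-,0,1,f\}$, and equivalence means equivalence in $\Za$. The constants in $O(\cdot)$ and $\poly(\cdot)$ may depend on $\alpha$, and on the number of blocks when that is fixed.
\item[(2)] $\|x\|$ is the distance from $x$ to $\ZZ$. For a tuple $v$, $|v|$ is the maximum norm and $\bit(v)=\log_2(2+|v|)$.
\item[(3)] A $\Sigma_j$-formula is a prenex formula with $j$ alternating, possibly empty, blocks of which the first is existential. Dually for $\Pi_j$. The \emph{$\Sigma_j$-theory} is the set of $\Sigma_j$-sentences true in $\Za$.
\item[(4)] Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $\Sigma_m^{\kEXP}$ is alternating time $\exp_k(\poly(n))$ with $m$ phases, the first existential. Thus $\kNEXP=\Sigma_1^{\kEXP}$; we omit $k$ when it is $1$. The class $\AEXP$ is alternating time $\exp_2(\poly(n))$ with polynomially many phases. Hardness refers to polynomial-time many-one reductions. The exception is $\Tower$, which is time $\exp_{p(n)}(1)$ with $p$ elementary, and for which reductions are elementary \cite{Schmitz}.
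\end{itemize}
\end{convention}

\subsection*{A note on earlier methods}
The idea of solving systems in $\Za$ by passing to real linear inequalities through Kronecker's lemma comes from \cite{KVZ}. Section 5.1 of that paper also sketches model-completeness and decidability for algebraic $\alpha$. We do not rely on its results. Test points and quantifier bounding are in the tradition of Ferrante and Rackoff \cite{FeRa} and Weispfenning \cite{Weis}. Short formulas for bounded multiplication go back to \cite{FR}, and the coding by primes in Lemma \ref{lem-primes} is that of \cite{Haase}.

\section{Describing formulas by linear forms}\label{sec-forms}

If $\alpha$ is transcendental, put $q_0=1$, $\omega=\alpha$ and $d=2$. If $\alpha$ is algebraic, let $d$ be its degree, and choose $q_0\in\ZZ$ so that $\omega=q_0\alpha$ is a positive algebraic integer.

\begin{dfn}
A \emph{form} is an expression $g=\sum_{j<d}\omega^jL_j$, whose \emph{components} $L_j$ are affine functions with integer coefficients. Its \emph{height} is the sum of the absolute values of all these coefficients, constant terms included. An \emph{atom} is a condition $0\leq g<1$ on integer variables. Coefficients of atoms are written in binary.
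\end{dfn}

For integers $a<b$, the condition $a\leq g<b$ is a disjunction of $b-a$ atoms. The condition $g=0$ is the conjunction of the atoms $0\leq L_j<1$.

\begin{lem}\label{lem-flat}\hfil
\begin{itemize}
\item[(1)] A quantifier-free $\LL$-formula of length $n$ is equivalent both to $\exists\bar y(\theta\wedge\psi)$ and to $\forall\bar y(\theta\to\psi)$. Here $\bar y$ has at most $n$ variables, and $\theta,\psi$ are Boolean combinations of $O(n)$ atoms of height $O(n)$.
\item[(2)] If $\alpha$ is transcendental, a Boolean combination of atoms is equivalent to an existential $\LL$-formula.
\end{itemize}
Both translations take polynomial time.
\end{lem}

\begin{proof}
For (1), name each subterm $f(t)$ by a new variable $y$, innermost first. Let $\theta$ be the conjunction of the conditions $0\leq|q_0|(\alpha t-y)<|q_0|$. For (2), an atom says that $f(L_1)+L_0=0$, and binary coefficients are removed by repeated doubling with new variables.
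\end{proof}

\begin{dfn}\label{dfn-type}
A polynomial in $\ZZ[X]$ has \emph{size at most $m$} if its degree is at most $m$ and the absolute values of its coefficients sum to at most $2^m$. The number $\alpha$ is of \emph{finite type} if $|P(\alpha)|\geq2^{-\poly(m)}$ whenever $P$ has size at most $m$ and $P(\alpha)\neq0$. It is \emph{polynomial-time computable} if it can be approximated within $2^{-n}$ in time $\poly(n)$.
\end{dfn}

We say that $P(\omega)/Q(\omega)$ has size at most $m$ if $P$ and $Q$ do. When $\alpha$ is of finite type, a nonzero number of size at most $m$ has absolute value between $2^{-\poly(m)}$ and $2^{\poly(m)}$.

\begin{fact}\label{fact-type}\hfil
\begin{itemize}
\item[(1)] (Liouville) Let $\alpha$ be algebraic. The inverse of a nonzero element of $\ZZ[\omega]$ of height at most $H\geq2$ is $\beta/q$, where $\beta\in\ZZ[\omega]$ has height $H^{O(1)}$ and $q\leq H^{O(1)}$ is a positive integer. (Take norms.) In particular, $\alpha$ is of finite type.
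\item[(2)] (\cite[Theorems 2--4]{NW}) The numbers $\pi$, $\log2$ and $e$ are of finite type.
\end{itemize}
\end{fact}

All of these numbers are also polynomial-time computable. We will need the following standard quantitative form of Kronecker's lemma.

\begin{lem}\label{lem-kron}
Let $\theta_1,\ldots,\theta_r$ be linearly independent over $\QQ$. Let $0<\varepsilon\leq\frac12$ and $H=\lceil r^2\varepsilon^{-4}\rceil$, and let $\delta$ be the minimum of $|k\cdot\theta|$ over $k\in\ZZ^r$ with $0<|k|\leq H$. Then for every $y\in\RR^r$, every interval of length $T\geq(2H+1)^r/\delta$ contains a real $t$ with $\|t\theta_j+y_j\|<\varepsilon$ for all $j$.
\end{lem}

\begin{proof}
The Fourier coefficients of $F(x)=\prod_j\cos^{2H}(\pi x_j)$ are nonnegative, sum to $1$, and vanish for $|k|>H$. The constant one is at least $(2H+1)^{-r}$. So the mean of $F(t\theta+y)$ over the interval is at least
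\[
(2H+1)^{-r}-(\pi\delta T)^{-1}>\tfrac12(2H+1)^{-r}.
\]
If there were no suitable $t$, then $F(t\theta+y)\leq\cos^{2H}(\pi\varepsilon)\leq e^{-\pi^2ru}$ throughout, where $u=r\varepsilon^{-2}\geq4$. This is impossible, since $e^{\pi^2u}>2(2u^2+3)\geq2(2H+1)$.
\end{proof}

\section{Existential formulas}\label{sec-exist}

Let $G$ be a finite set of forms in variables $\bar x$ and $v=(v_1,\ldots,v_N)$ which contains the components of its members. Fix integers $C\geq1$ and $s\geq2$ such that $C$, $\#G$ and all heights in $G$ are at most $2^s$. The \emph{pattern} of $v\in\ZZ^N$ over an integer tuple $\bar a$ is
\[
\{g\in G:0\leq g(\bar a,v)<1\}.
\]
Our aim is to list the patterns that occur over $\bar a$.

Write $\dot g$ for the linear part of $g$ in the variables $v$. Call $B\subseteq G$ \emph{independent} if the $\dot g$ with $g\in B$ are linearly independent over $\RR$. We attach the following objects to an independent set $B$.

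Let $E\subseteq\RR^N$ be the common kernel of these $\dot g$, and let $\Delta$ be a nonzero maximal minor of their matrix ($\Delta=1$ if $B=\emptyset$). By Cramer's rule, $E$ has a basis $\xi_1,\ldots,\xi_p$ whose nonzero coordinates are maximal minors up to sign. Put $\nu=N+1$ if $\alpha$ is transcendental, and $\nu=d$ otherwise. Then
\begin{equation}\label{eq-xi}
\xi_i=\sum_{j<\nu}\omega^j\gamma_{ij},\qquad\gamma_{ij}\in\ZZ^N,\qquad|\gamma_{ij}|\leq2^{O(Ns)}.
\end{equation}
Let $\Gamma$ be the group generated by the $\gamma_{ij}$, and let $U\supseteq E$ be its real span. Since $1,\omega,\ldots,\omega^{\nu-1}$ are independent over $\QQ$, a rational linear function which vanishes on $E$ vanishes on $U$.

Let $G_B$ be the set of $g\in G$ such that $\dot g$ vanishes on $E$. A form $g\in G_B$ is \emph{frozen} if $\dot g$ vanishes on $U$, and \emph{moving} otherwise.

Suppose that $w\in\ZZ^N$ and $|\dot g(w)|\leq2C$ for all $g\in B$. By Cramer's rule, $w$ is within $2^{O(Ns)}/|\Delta|$ of $E$. Also, every point of $U$ is within $\sum|\gamma_{ij}|$ of $\Gamma$. Hence $w$ is within
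\begin{equation}\label{eq-R}
2^{O(Ns)}\max(1,|\Delta|^{-1})
\end{equation}
of $\Gamma$. Fix an integer $R_B$ bounding \eqref{eq-R}. One can be computed from approximations to $\alpha$. If $\alpha$ is of finite type we take $R_B=2^{\poly(N+s)}$, and if it is algebraic we take $R_B=2^{O(Ns)}$.

Finally, a \emph{base point} for $B$ over $\bar a$ is any $v^B\in\ZZ^N$ with $|g(\bar a,v^B)|\leq C$ for all $g\in B$. There is a constant integer $C_0\geq1$ with the following property. If $C$ is at least $C_0$ times the largest height, then rounding a real solution of the equations $g(\bar a,v)=0$, $g\in B$, gives a base point, with strict inequalities.

\begin{dfn}\label{dfn-test}
Let $B$ be independent, and let $r=\dim U-\dim E$.
\begin{itemize}
\item[(1)] A \emph{frame} $F$ consists of forms $g_1,\ldots,g_r\in G_B$ whose linear parts are independent on $U$, together with integers $c_1,\ldots,c_r\in[-C,C]$. For $g\in G_B$ there are unique $\mu_i$ with $\dot g=\sum\mu_i\dot g_i$ on $U$, and we put
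\[
g^F=g+\sum_{i=1}^r\mu_i(c_i-g_i).
\]
\item[(2)] A \emph{test} $\tau$ for $B$ consists of frames $F_0,\ldots,F_r$ and a vector $\kappa\in\ZZ^N$ with $|\kappa|\leq R_B$. For $g\in G_B$ we put
\[
g^\tau(\bar x,v)=\frac1{r+1}\sum_{l=0}^rg^{F_l}(\bar x,v+\kappa).
\]
\item[(3)] The test is \emph{valid} at $(\bar a,v^B)$ if $g^\tau(\bar a,v^B)\notin\{0,1\}$ for every moving $g$. It \emph{predicts} the pattern $\{g\in G_B:0\leq g^\tau(\bar a,v^B)<1\}$.
\end{itemize}
\end{dfn}

Note that $g^F(\bar a,v)$ is the value of $g$ at the point of $v+U$, unique modulo $E$, at which $g_i=c_i$ for all $i$. By averaging, there is $u\in U$ such that
\begin{equation}\label{eq-u}
g^\tau(\bar a,v^B)=g(\bar a,v^B+\kappa+u)\qquad\text{for all }g\in G_B.
\end{equation}

\begin{thm}\label{thm-tests}
Let $B$ be independent, with a base point $v^B$ over $\bar a$.
\begin{itemize}
\item[(1)] Let $v\in\ZZ^N$, and suppose that $B$ is a maximal independent subset of $\{g\in G:|g(\bar a,v)|\leq C\}$. Then some valid test for $B$ predicts the pattern of $v$ and satisfies $v\in v^B+\kappa+\Gamma$.
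\item[(2)] Let $\tau$ be a valid test for $B$, let $\gamma\in\Gamma$, and let $D\geq1$ be an integer. Then some $v\in v^B+\kappa+\gamma+D\Gamma$ has the pattern predicted by $\tau$. If $\alpha$ is of finite type, it can be chosen with
\[
\bit(v)\leq\poly\big(N+s+\log D+\bit(\bar a,v^B)\big).
\]
\end{itemize}
\end{thm}

\begin{proof}
We suppress $\bar a$ from the notation.

(1) By the choice of $R_B$, we have $v-v^B\in\kappa+\Gamma$ for some integer vector $\kappa$ with $|\kappa|\leq R_B$. By the maximality of $B$, every $g\in G$ with $|g(v)|\leq C$ lies in $G_B$. In particular, the pattern of $v$ is contained in $G_B$.

We claim that $g(v)\notin\ZZ$ for every moving $g=\sum\omega^jL_j$. Otherwise $L_j(v)=0$ for all $j\geq1$, so these components lie in $G_B$. As $g\in G_B$, it follows that every $\dot L_j$, including $\dot L_0$, vanishes on $E$. These functions are rational, so they vanish on $U$. Then $g$ is frozen, a contradiction.

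Remove from the $r$-dimensional affine space $(v+U)/E$ the hyperplanes $g=c$, for all moving $g$ and all integers $c\in[-C,C]$. By the claim, $v$ lies in a connected component $P$ of what remains. The forms in $B$ are bounded on $P$ and separate points modulo $E$, so $P$ is a bounded open polytope. Each of its vertices is determined by a frame. Choose frames for $r+1$ affinely independent vertices. The barycentre of these vertices lies in $P$, so the resulting test is valid and predicts the pattern of $v$. If $r=0$, then $P$ is a point and we use the empty frame.

(2) Take $u$ as in \eqref{eq-u}, and write $u-\gamma=D\sum y_{ij}\gamma_{ij}$ with real $y_{ij}$. Let $\varepsilon>0$. For all large $W$, Lemma \ref{lem-kron} gives reals $t_i\in[W^i,2W^i]$ and integers $k_{ij}$ within $\varepsilon$ of $t_i\omega^j+y_{ij}$. Put
\begin{align*}
v&=v^B+\kappa+\gamma+D\sum_{i,j}k_{ij}\gamma_{ij}\\
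&=v^B+\kappa+u+D\sum_it_i\xi_i+u',
\end{align*}
where $u'\in U$ and $|u'|\leq D\varepsilon\sum|\gamma_{ij}|$.

If $g$ is frozen, then $g(v)=g^\tau(v^B)$. If $g$ is moving, then $g(v)=g^\tau(v^B)+\dot g(u')$. By validity, its atom has the predicted truth value once $\varepsilon$ is small. If $g\notin G_B$, take the largest $i$ with $\dot g(\xi_i)\neq0$. For large $W$ the term $Dt_i\dot g(\xi_i)$ dominates, and $|g(v)|>1$. Thus $v$ has the predicted pattern.

Now let $\alpha$ be of finite type, and put $m=N+s+\log D+\bit(\bar a,v^B)$. By Cramer's rule, $u$ can be chosen with coordinates of size $\poly(m)$. The numbers $g^\tau(v^B)$, $g^\tau(v^B)-1$ and $\dot g(\xi_i)$ also have size $\poly(m)$. So $|u|\leq2^{\poly(m)}$, and we may take $\varepsilon=2^{-\poly(m)}$. Then $\delta\geq2^{-\poly(m)}$ in Lemma \ref{lem-kron}, and $W=2^{\poly(m)}$ suffices both for that lemma and for the domination. Hence $|v|\leq2^{\poly(m)}$.
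\end{proof}

\begin{cor}\label{cor-NP}
Let $\alpha$ be of finite type. Let $\psi$ be a Boolean combination, of any length, of at most $2^s$ distinct atoms of height at most $2^s$ in $N$ variables. If $\psi$ has a solution, then it has one with $\bit(v)\leq\poly(N+s)$. If $\alpha$ is also polynomial-time computable, then satisfiability of Boolean combinations of atoms is in $\NP$, and so is the $\Sigma_1$-theory.
\end{cor}

\begin{proof}
Let $G$ consist of the forms in $\psi$ and their components, and let $C=2^s$. Then $0$ is a base point for every $B$. Apply part (1) of Theorem \ref{thm-tests} to a solution, and then part (2). To check a guessed solution we need the signs of numbers $\sum_{j<d}c_j\omega^j$ of polynomial size. Such a number is zero only if all $c_j$ are zero. Otherwise polynomially many digits of $\alpha$ determine its sign.
\end{proof}

\section{Removing quantifiers for a transcendental $\alpha$}\label{sec-trans}

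In this section $\alpha$ is transcendental. The first point is that tests can be expressed without using $\alpha^2$.

\begin{lem}\label{lem-rational}
The coefficients $\mu_i$ in Definition \ref{dfn-test} are rational. Consequently $g^\tau=\tilde g/q$ for a form $\tilde g$ and an integer $q\geq1$. If $\alpha$ is of finite type, then $q$ and the height of $\tilde g$ are at most $2^{\poly(N+s)}$.
\end{lem}

\begin{proof}
Let $g=\alpha L_1+L_0\in G_B$, and put $\gamma_{i,-1}=0$. Comparing powers of $\alpha$ in $\dot g(\xi_i)=0$ gives $\dot L_0(\gamma_{ij})=-\dot L_1(\gamma_{i,j-1})$. Hence
\[
\dot g(\gamma_{ij})=\alpha\dot L_1(\gamma_{ij})-\dot L_1(\gamma_{i,j-1}).
\]
These equations are triangular in $j$, and they pass to real linear combinations of members of $G_B$. So a combination of the functions $\dot g$ vanishes on $U$ if and only if the same combination of the functions $\dot L_1$ does. Therefore $(\mu_i)$ is the unique solution of a linear system with at most $N$ unknowns, whose entries are integers $\dot L_1(\gamma_{ij})$ of absolute value $2^{O(Ns)}$. The bounds follow from Cramer's rule and the choice of $R_B$.
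\end{proof}

\begin{dfn}
Let $\psi$ be a Boolean combination of atoms. The formula $\exists y_1\ldots y_m\,\psi(\bar x,\bar y)$ is \emph{anchored, of format $(N,s)$}, if $m\leq N$ and it is given with forms $h_1,\ldots,h_m$, its \emph{anchors}, such that:
\begin{itemize}
\item[(1)] the linear parts of the anchors in $\bar y$ are linearly independent;
\item[(2)] $\psi$ implies $|h_i|\leq2^s$ for all $i$;
\item[(3)] there are at most $2^s$ distinct forms among the anchors and the forms of $\psi$, and each has height at most $2^s$.
\end{itemize}
\end{dfn}

In the next lemma $N'$ is exponential in $s$ but only linear in $N$, while $s'$ is polynomial in both. This is why it takes two blocks to gain an exponential.

\begin{lem}\label{lem-compl}
Let $\chi(\bar x,\bar z)$ be an anchored formula of format $(N,s)$ and length $\ell$, with at most $n$ free variables. Then $\neg\exists\bar z\chi$ is equivalent to an anchored formula, which can be computed from $\chi$ and approximations to $\alpha$. If $\alpha$ is of finite type, its format and length satisfy
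\[
N'\leq(N+n)2^{O(ns)},\qquad s'\leq\poly(N+n+s),\qquad\ell'\leq\ell\,2^{\poly(N+n+s)},
\]
and it can be computed in time polynomial in the last bound.
\end{lem}

\begin{proof}
Write $\chi=\exists\bar y\psi$ and $v=(\bar z,\bar y)$. Let $G$ consist of the anchors, the forms of $\psi$, and their components, and let $C=C_02^s$. Let $\mathcal B$ be the family of independent subsets of $G$ which contain all the anchors. Such a set has at most $n$ other members, so $\#\mathcal B\leq2^{O(ns)}$.

For each $B\in\mathcal B$, take a new copy $v^B$ of the variables $v$. Add coordinate functions to $B$ to get a set $B^+$ whose linear parts are a basis of the dual space. Put
\[
\theta_B(\bar x,v^B)=\bigwedge_{g\in B^+}-C\leq g(\bar x,v^B)<C.
\]
By rounding, $\theta_B$ has a solution $v^B$ for every value of $\bar x$. Every solution is a base point.

For a test $\tau$ for $B$, let $\psi^\tau(\bar x,v^B)$ say that $\tau$ is valid and that the predicted pattern makes $\psi$ true. This is a Boolean combination of conditions $0\leq\tilde g<q$, $\tilde g=0$ and $\tilde g=q$, in the notation of Lemma \ref{lem-rational}. So it is a Boolean combination of atoms.

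At a solution of $\psi$ the anchors are bounded by $C$, so the set $B$ in Theorem \ref{thm-tests}(1) can be chosen in $\mathcal B$. By both parts of that theorem, whenever all the $\theta_B$ hold, $\exists v\psi$ is true if and only if some $\psi^\tau$ is true. Hence $\neg\exists\bar z\chi$ is equivalent to
\[
\exists(v^B)_{B\in\mathcal B}\ \bigwedge_{B\in\mathcal B}\Big(\theta_B(\bar x,v^B)\wedge\bigwedge_{\tau\text{ for }B}\neg\psi^\tau(\bar x,v^B)\Big).
\]
This formula is anchored by the forms $g(\bar x,v^B)$ with $B\in\mathcal B$ and $g\in B^+$. It has at most $(N+n)\#\mathcal B$ quantified variables.

If $\alpha$ is of finite type, there are $2^{\poly(N+n+s)}$ tests, and Lemma \ref{lem-rational} gives the other two bounds. Apart from the choice of $R_B$, the construction uses only linear algebra over the field $\QQ(X)$.
\end{proof}

\begin{thm}\label{thm-trans}
Let $\alpha$ be transcendental, and let $k\geq1$.
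\begin{itemize}
\item[(1)] $\Th(\Za)$ is model-complete. It is decidable if $\alpha$ is computable.
\item[(2)] If $\alpha$ is of finite type, a $\Sigma_{2k}$-formula of length $n$ can be turned into an equivalent existential formula in time $\exp_k(\poly(n))$.
\item[(3)] If $\alpha$ is of finite type and polynomial-time computable, then the $\Sigma_{2k}$-theory is in $\kNEXP$, the $\Sigma_{2k+1}$-theory is in $\Sigma_2^{\kEXP}$, and $\Th(\Za)$ is in $\Tower$.
\end{itemize}
\end{thm}

\begin{proof}
The existential formula of Lemma \ref{lem-flat}(1) is anchored by the triangular system of forms $\alpha t-y$, and has format $(n,O(n))$. A $\Pi_j$-formula is obtained from a quantifier-free one by $j$ operations $\neg\exists\bar z$. By Lemma \ref{lem-compl} it is equivalent to an anchored formula, and so by Lemma \ref{lem-flat}(2) to an existential one. This is model-completeness. If $\alpha$ is computable, we convert both a sentence and its negation, and search for a witness to either. This proves (1).

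Let $\alpha$ be of finite type, and let $(N_j,s_j)$ and $\ell_j$ be the format and the length after $j$ operations. For fixed $j$, induction with Lemma \ref{lem-compl} gives
\begin{gather*}
s_j\leq\exp_{\lfloor j/2\rfloor}(\poly(n)),\qquad N_j\leq\exp_{\lceil j/2\rceil}(\poly(n)),\\
\ell_j\leq\exp_{\lfloor j/2\rfloor+1}(\poly(n)).
\end{gather*}
The last bound also holds for the running time. Taking $j=2k-1$ and adding the outer existential block proves (2). With Corollary \ref{cor-NP}, it also proves the first assertion of (3).

A $\Sigma_{2k+1}$-sentence can be written as $\exists\bar x\neg\varphi(\bar x)$ with $\varphi$ in $\Sigma_{2k}$. The anchored formula for $\neg\varphi$ is too long to write down. However, $N_{2k}$ and $s_{2k}$ are at most $\exp_k(\poly(n))$. So by Corollary \ref{cor-NP}, a true sentence has a witness $\bar a$ with $\exp_k(\poly(n))$ bits. We guess $\bar a$ and use (2) to turn $\varphi(\bar a)$ into an existential sentence of length $\exp_k(\poly(n))$. We then check universally that the algorithm of Corollary \ref{cor-NP} has no accepting run on it.

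Finally, a sentence of length $n$ needs at most $n$ operations. Each one replaces $S=N+n+s+\ell$ by at most $2^{\poly(S)}$, for a fixed polynomial. So the sentence is decided in time $\exp_{O(n)}(1)$.
\end{proof}

\section{Bounding quantifiers for an algebraic $\alpha$}\label{sec-alg}

In this section $\alpha$ is algebraic. Now $d$ integers for each variable suffice to write down all base points. For an integer tuple $\bar a$, let $\hat a$ be the tuple of all $\ip{\omega^ja_i}$ with $0\leq j<d$.

\begin{dfn}
We write $\bar a\sim_{s,D}\bar b$ if $\hat a\equiv\hat b\pmod D$, and $\hat a$ and $\hat b$ satisfy the same atoms of height at most $2^s$.
\end{dfn}

\begin{lem}\label{lem-EF}
There is a constant $c$ with the following property. Let $n,s\geq2$ and $D\geq1$, and put $s'=n^cs$ and $D'=D\cdot(2^{s'})!$. Let $\bar a,\bar a',\bar b$ be tuples of length at most $n$ with $\bar a\sim_{s',D'}\bar b$. Then there is $\bar b'$ such that
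\[
\bar a\bar a'\sim_{s,D}\bar b\bar b'\qquad\text{and}\qquad\bit(\bar b')\leq\poly\big(n+s+\log D+\bit(\bar b)\big).
\]
\end{lem}

\begin{proof}
Call a quantity \emph{small} if it is at most $2^{\poly(n)s}$. Let $G$ be the set of all forms of height at most $2^s$ in variables $(\hat x,v)$, where $v$ stands for $\hat a'$. Then $N\leq dn$, and $\#G$ is small.

Let $B\subseteq G$ be independent. By Cramer's rule and Fact \ref{fact-type}(1), the equations $g(\hat x,v)=0$, $g\in B$, have a real solution $h(\hat x)/q$. Here $q$ is a small positive integer and $h$ is a tuple of forms of small height. For $j,l<d$, the number
\[
\omega^l\ip{\omega^jx}=\omega^{l+j}x+O(1)
\]
is within $O(1)$ of a fixed integer combination of the numbers $\ip{\omega^ix}$, $i<d$. So there is an integer matrix $A$ with small entries such that $|h(\hat x)-A\hat x|$ is small, uniformly in $\bar x$. Thus, for a small $C$ independent of $B$ and $\bar x$, the vector
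\[
v^B(\bar x)=\ip{A\hat x/q}
\]
is a base point over $\hat x$.

For large $c$, the number $qD$ divides $D'$. Therefore $v^B(\bar a)\equiv v^B(\bar b)\pmod D$. Moreover, both vectors are given by $(A\hat x-\rho)/q$, with the same vector $\rho$ of remainders.

Apply Theorem \ref{thm-tests}(1) to $\hat a'$ over $\hat a$. We get a set $B$ and a valid test $\tau$ which predicts the pattern of $\hat a'$, with $\hat a'=v^B(\bar a)+\kappa+\gamma$ and $\gamma\in\Gamma$. The vector $\kappa$ is small. The coefficients $\mu_i$ are quotients of determinants of order at most $N$, whose entries $\dot g(\gamma_{ij})\in\ZZ[\omega]$ have small height. By Fact \ref{fact-type}(1),
\[
g^\tau\big(\hat x,(A\hat x-\rho)/q\big)=\tilde g(\hat x)/q'
\]
for a form $\tilde g$ of small height and a small positive integer $q'$. The conditions $0\leq\tilde g<q'$, $\tilde g=0$ and $\tilde g=q'$ are Boolean combinations of atoms of small height. So for large $c$, the test $\tau$ is valid at $(\hat b,v^B(\bar b))$ and predicts the same pattern there.

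Theorem \ref{thm-tests}(2) now gives $v\in v^B(\bar b)+\kappa+\gamma+D\Gamma$ with this pattern and the required size. In particular, $v\equiv\hat a'\pmod D$. Index the coordinates of $v$ as $v_{ij}$, like those of $\hat a'$. The pattern contains the forms $\omega^jv_{i0}-v_{ij}$, so $v=\hat b'$ for $\bar b'=(v_{i0})_i$.
\end{proof}

\begin{thm}\label{thm-alg}
If $\alpha$ is algebraic, then $\Th(\Za)$ is in $\AEXP$. For every $k\geq1$, the $\Sigma_{k+1}$-theory is in $\Sigma_k^{\EXP}$.
\end{thm}

\begin{proof}
Take a prenex formula with $m$ blocks. Apply Lemma \ref{lem-flat}(1) to its matrix, absorbing the new variables into the last block. We obtain at most $n$ variables and heights at most $2^n$, where $n$ is linear in the length of the formula.

Put $(s_0,D_0)=(n,1)$, and obtain $(s_{j+1},D_{j+1})$ from $(s_j,D_j)$ as in Lemma \ref{lem-EF}. By that lemma and induction, $\sim_{s_j,D_j}$ preserves the subformula consisting of the last $j$ blocks and the matrix. Applying the lemma with $\bar a=\bar b$, we may restrict the block in front of this subformula to tuples with $\poly(n+s_j+\log D_j+b)$ bits, where $b$ bounds the number of bits of the outer variables.

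We have $s_m=n^{cm+1}$ and $\log D_m\leq2^{O(s_m)}$. Working from the outside in, we see that all quantifiers of a sentence may be restricted to ranges of integers with $2^{n^{O(m)}}$ bits. An alternating machine guesses these integers and evaluates the matrix. As $m\leq n$, this proves the first assertion.

For fixed $m=k+1$ the integers have $2^{\poly(n)}$ bits. We guess only the first $k$ blocks, and decide the last one deterministically by Theorem \ref{thm-tests}. Here $G$ consists of the forms of the matrix and their components, and base points are found by rounding. There are $2^{\poly(n)}$ sets $B$ and tests. Each is evaluated by exact arithmetic in $\QQ(\omega)$, in time polynomial in $n$ and the number of bits guessed.
\end{proof}

\begin{prop}\label{prop-algmc}
If $\alpha$ is algebraic, then $\Th(\Za)$ is model-complete.
\end{prop}

\begin{proof}
By the preceding proof, every formula defines a union of classes of some $\sim_{s,D}$. It is therefore a Boolean combination of congruences and atoms in $\hat x$. Congruences and their negations are existential. So it suffices to show that the graph of $\ip{g}$ is existentially definable for every form $g$. Since $g=0$ is a system of integer linear equations, it is enough to treat the condition $0<g<1$.

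We claim that every $\beta\in\ZZ[\omega]\cap(0,1)$ can be written as
\begin{equation}\label{eq-rep}
\beta=\sum_{j<d}\omega^jt_j,\qquad t_j\in(\ZZ+\ZZ\omega)\cap(0,1).
\end{equation}
Let $u\in\ZZ^d$ be the coordinate vector of $\beta$ in the basis $(\omega^j)_{j<d}$, and let $A$ be the integer matrix of multiplication by $\omega$. The points $u+(\omega I-A)z$ with $z\in\ZZ^d$ have coordinates in $\ZZ+\ZZ\omega$, and lie on the hyperplane $\sum\omega^jt_j=\beta$. The kernel of $\omega I-A$ is spanned by one vector $\theta\in\QQ(\omega)^d$. The conjugates of $\theta$ are eigenvectors for $d$ distinct eigenvalues, so no nonzero rational linear function vanishes at $\theta$. By Lemma \ref{lem-kron}, $\ZZ^d+\RR\theta$ is dense in $\RR^d$. So our points are dense in the hyperplane. The hyperplane meets $(0,1)^d$, and the claim follows.

Conversely, \eqref{eq-rep} implies $\beta>0$. Hence $0<g<1$ if and only if both $g$ and $1-g$ have such a representation. This is an existential $\LL$-condition. Indeed, $t_j=\omega x_j-f(q_0x_j)$ for some $x_j\neq0$, and the equation in \eqref{eq-rep} splits into $d$ integer linear equations.
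\end{proof}

\section{Adding bounded multiplication}\label{sec-lower}

A \emph{multiplier of length $M$} is a formula $\Mul(m,x,y)$ which defines the relation ``$0\leq m<M$ and $y=mx$''. Here $x$ ranges over all integers. There is an existential multiplier of length $2^n$ with $\poly(n)$ symbols which does not use $f$. It says that $(m,y)$ is reached from $(0,0)$ in $n$ steps, each taking $(a,b)$ to $(2a,2b)$ or to $(2a+1,2b+x)$.

\begin{dfn}
A \emph{memory of length $M$ and level $j\geq1$} consists of $\Sigma_j$-formulas $I(i)$ and $\Read(z,i,b)$, and a $\Pi_j$-formula $\Code(z)$, with the following properties. The formula $I$ defines $[0,M)$. For every $z$ satisfying $\Code$, the formula $\Read(z,\cdot,\cdot)$ defines a function $[0,M)\to\{0,1\}$. Every such function arises in this way.
\end{dfn}

\begin{lem}\label{lem-primes}
A memory of length $2^n$ and level $1$, not using $f$, can be constructed in time $\poly(n)$.
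\end{lem}

\begin{proof}
By Ingham's theorem \cite{Ingham}, there is $i_0$ such that for every $i\geq0$ some prime lies between $(i+i_0)^3$ and $(i+i_0+1)^3$. Let $P(i,p,b)$ say that $0\leq i<2^n$, that $p$ is such a prime, and that $0\leq b<p$. Primality is decidable in polynomial time \cite{AKS}, so $P$ is computed on binary expansions by a circuit constructible in time $\poly(n)$. Quantifying over the digits and the values of the gates gives an existential formula for $P$.

Let $\Read(z,i,b)$ be $\exists p\,\exists x\,(P(i,p,b)\wedge z=px+b)$. The product $px$ and the formula $I$ are expressed by existential multipliers. Let $\Code(z)$ say that for all $i,b,b'$, if $\Read(z,i,b)$ and $\Read(z,i,b')$ then $b=b'\in\{0,1\}$. Every function is coded, by the Chinese remainder theorem.
\end{proof}

\begin{lem}\label{lem-step}
Let $\alpha$ be transcendental and $j\geq1$. From a $\Sigma_j$ multiplier of length $M\geq1$ one can construct in polynomial time
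\begin{itemize}
\item[(1)] a memory of length $M$ and level $j$, and
\item[(2)] a $\Sigma_{j+2}$ multiplier of length $2^M$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $I(i)$ be $\Mul(i,0,0)$. For $0\leq i<M$, the function
\[
(i,x)\mapsto f_i(x)=f(x)+(1-\ip{\alpha})x+ix
\]
has a $\Sigma_j$ graph, and $f_i(x+1)-f_i(x)\leq M+1$. So $x=z_{(i)}$ if and only if both $z-f_i(x)$ and $f_i(x+1)-1-z$ lie in $[0,M]=I\cup(I+1)$. Hence $(z,i)\mapsto z_{(i)}$ is a total function on $\ZZ\times[0,M)$ with a $\Sigma_j$ graph. The same is true of
\[
b_i(z)=f(2z_{(i)})-2f(z_{(i)})=\ip{2\fp{\alpha z_{(i)}}}.
\]
By Proposition \ref{prop-store}, every sequence in $\{0,1\}^M$ is $(b_i(z))_{i<M}$ for some $z$. Let $\Read$ say that $b=b_i(z)$, and let every integer be a code.

(2) Put $m_0(z)=b_0(z)$ and $m_{i+1}(z)=2m_i(z)+b_{i+1}(z)$, and let $l=M-1$. Then $m_l(z)$ takes exactly the values in $[0,2^M)$. We will define the relation $y=m_l(z)x$ by following the numbers $\alpha m_i(z)x$ modulo $1$, with error bounds.

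The necessary comparisons are quantifier-free. For a fixed integer $c\geq1$,
\[
c\fp{\alpha a}<\fp{\alpha b}\iff f(ca-b)=cf(a)-f(b)-1,
\]
and $\|\alpha a\|=\min(\fp{\alpha a},\fp{-\alpha a})$.

Given integers $u$ and $w$, write $r_i=\fp{\alpha w_{(i)}}$. Let $H(z,x,u,w)$ say that $\|\alpha(u_{(0)}-b_0(z)x)\|<r_0$, and that whenever $I(i)$ and $I(i+1)$ hold,
\[
\big\|\alpha\big(u_{(i+1)}-2u_{(i)}-b_{i+1}(z)x\big)\big\|<r_i\qquad\text{and}\qquad3r_i<r_{i+1}.
\]
We quantify universally over $i$ and over the entries, and put their $\Sigma_j$ definitions in the premise. This makes $H$ a $\Pi_j$-formula. Therefore
\[
\Phi(z,x,y,l):\qquad\forall u\,\forall w\ \Big(H(z,x,u,w)\to\|\alpha(u_{(l)}-y)\|<r_l\Big)
\]
is a $\Pi_{j+1}$-formula. We claim that, for $l=M-1$, it holds if and only if $y=m_l(z)x$.

If $H$ holds, then $\|\alpha(u_{(i)}-m_i(z)x)\|<r_i$ for all $i<M$. This follows by induction, since the error at $i+1$ is less than $r_i+2r_i<r_{i+1}$. So $y=m_l(z)x$ implies $\Phi$.

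Conversely, suppose that $y\neq m_l(z)x$. Then $\eta=\|\alpha(y-m_l(z)x)\|$ is positive. By Proposition \ref{prop-store}, choose $w$ with $r_0>0$, with $3r_i<r_{i+1}$ for $i<l$, and with $r_l<\eta/2$. By the same proposition, choose $u$ with $\|\alpha(u_{(i)}-m_i(z)x)\|<r_0/3$ for all $i<M$. Then $H$ holds, but $\|\alpha(u_{(l)}-y)\|>\eta-r_0/3>r_l$. This proves the claim.

The required $\Sigma_{j+2}$ multiplier is
\[
\exists z\,\exists l\ \big(I(l)\wedge\neg I(l+1)\wedge\Phi(z,1,m,l)\wedge\Phi(z,x,y,l)\big).
\]
It contains a bounded number of copies of the given one.
\end{proof}

\begin{cor}\label{cor-memory}
Let $\alpha$ be transcendental and $k\geq1$. There are a $\Sigma_{2k-1}$ multiplier and a memory of level $2k-1$, both of length $\exp_k(n)$. They can be constructed in time $\poly(n)$ for fixed $k$, and in time elementary in $k+n$.
\end{cor}

\begin{proof}
Start with the existential multiplier of length $2^n$, and iterate Lemma \ref{lem-step}.
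\end{proof}

\begin{lem}\label{lem-hard}
Fix $j,k,m\geq1$. If memories of length $\exp_k(n)$ and level $j$ can be constructed in time $\poly(n)$, then the $\Sigma_{j+m}$-theory is hard for $\Sigma_m^{\kEXP}$.
\end{lem}

\begin{proof}
Let $A\in\Sigma_m^{\kEXP}$. We supply the choices of each phase in advance, as an infinite binary sequence $\sigma_i$ on an extra track of the tape. This gives a deterministic one-tape machine which, on an input $w$ of length $\ell$, halts within $t=\exp_k(\poly(\ell))$ steps, and for which
\[
w\in A\iff\exists\sigma_1\neg\exists\sigma_2\cdots\neg\exists\sigma_m\ (\text{the machine accepts}).
\]
Take a memory of length $M>(t+\ell+3)^2$; some $n=\poly(\ell)$ suffices.

For $\ell+1<T<M$, define a word of length $M$ as follows. Positions $0$ and $T$ carry a separator. Positions $1,\ldots,T-1$ carry the first $T-1$ cells of the initial configuration. For $i\geq1$, the symbol at $i+T$ is obtained from those at $i-1,i,i+1$ by the local rule of the machine. Separators are copied, and a head which moves onto a separator disappears. This word contains an accepting state only if the machine accepts. If the machine accepts, then the word for $T=t+\ell+2$ contains one.

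Represent the first $M$ terms of each $\sigma_i$ by a code $z_i$, and represent the word by a fixed number of further codes. The rules defining the word form a $\Pi_j$-formula. Indeed, positions and bits are quantified universally, and $I$ and $\Read$ occur only in premises; for $i\geq0$, the inequality $i<T$ is written $I(T-1-i)$. The bounds on $T$ and the presence of an accepting state are $\Sigma_j$ conditions. So acceptance is expressed by a $\Sigma_{j+1}$-formula in $z_1,\ldots,z_m$, constructible in time $\poly(\ell)$.

The quantifier $\exists z_m$, relativized to $\Code$, keeps the formula in $\Sigma_{j+1}$. Each of the other $m-1$ quantifiers adds one block.
\end{proof}

\begin{lem}\label{lem-long}
Let $\alpha$ be transcendental and $k\geq1$. For all large $n$ there is a $\Pi_{2k-1}$-formula of length $\poly(n)$ such that every equivalent existential formula has length at least $\exp_k(n)^{1/2}$.
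\end{lem}

\begin{proof}
Use the multiplier of length $M=\exp_k(n)$ from Corollary \ref{cor-memory}. The formula
\[
\forall i,r,x,y\ \big(\Mul(i,x,y)\wedge I(r-1)\wedge I(i-r-1)\to z\neq y+r\big)
\]
defines $D\ZZ$, where $D=\lcm(1,\ldots,M-1)$. By Chebyshev's estimate, $M=O(\log D)$.

Suppose that an existential formula of length $\ell$ defines $D\ZZ$. By Lemma \ref{lem-flat}, $D\ZZ$ is the set of first coordinates of the solutions of a Boolean combination $\psi(v)$ of atoms, with $N=O(\ell)$ and $s=O(\log\ell)$. We apply Theorem \ref{thm-tests} with base point $0$, as in Corollary \ref{cor-NP}.

Take a solution $v$ whose first coordinate exceeds every $R_B$. By part (1) of the theorem, $v\in\kappa+\Gamma$. So some generator $\gamma_{ij}$ has a nonzero first coordinate $a$. By part (2), $\psi$ has a solution congruent to $v+\gamma_{ij}$ modulo $D$. Thus $D$ divides $a$, and \eqref{eq-xi} gives $D\leq2^{O(\ell\log\ell)}$. Hence $M=O(\ell\log\ell)$.
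\end{proof}

The last ingredient is known. Up to padding, it makes no difference here whether linearly or polynomially many alternations are allowed.

\begin{fact}[\cite{CHHM}, with \cite{Berman}]\label{fact-weak}
Like Presburger arithmetic, the theory of $\langle\ZZ,+,0,1\rangle$ is complete for $\AEXP$.
\end{fact}

\begin{mthm}
Let $\alpha$ be an irrational real number, and let $k\geq1$.
\begin{itemize}
\item[(1)] $\Th(\Za)$ is model-complete. It is decidable if and only if $\alpha$ is computable.
\item[(2)] Suppose that $\alpha$ is algebraic. Then the $\Sigma_1$-theory is $\NP$-complete, the $\Sigma_{k+1}$-theory is $\Sigma_k^{\EXP}$-complete, and $\Th(\Za)$ is $\AEXP$-complete.
\item[(3)] Suppose that $\alpha$ is transcendental. Then the $\Sigma_1$-theory is $\NP$-hard, the $\Sigma_{2k}$-theory is $\kNEXP$-hard, the $\Sigma_{2k+1}$-theory is $\Sigma_2^{\kEXP}$-hard, and $\Th(\Za)$ is $\Tower$-hard. If $\alpha$ is of finite type and polynomial-time computable, then each of these problems is complete for its class.
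\item[(4)] Suppose that $\alpha$ is transcendental. There is $c>0$ such that, for all large $n$, some $\Sigma_{2k}$-formula of length at most $n$ has no existential equivalent shorter than $\exp_k(n^c)$. If $\alpha$ is of finite type, then every such formula has an existential equivalent of length $\exp_k(\poly(n))$.
\end{itemize}
\end{mthm}

\begin{proof}
Part (1) follows from Theorems \ref{thm-trans}(1) and \ref{thm-alg} and Proposition \ref{prop-algmc}. For the converse implication, a decision procedure yields the values $f(n)$, and so computes $\alpha$.

The $\Sigma_1$-theory is always $\NP$-hard, since equations $x=0$ can stand for propositional variables. Its upper bound is Corollary \ref{cor-NP}.

The other upper bounds in (2) are Theorem \ref{thm-alg}. The lower bounds are Fact \ref{fact-weak}, and Lemma \ref{lem-hard} applied to the memory of Lemma \ref{lem-primes}.

The other upper bounds in (3) are Theorem \ref{thm-trans}(3). For the lower bounds on the fragments, apply Lemma \ref{lem-hard} to the memory of Corollary \ref{cor-memory}, with $j=2k-1$ and $m=1,2$. For the full theory, take a deterministic machine running in time $\exp_{p(\ell)}(1)$ with $p$ elementary. Corollary \ref{cor-memory} provides a long enough memory in time elementary in $\ell$. The sentence built in the proof of Lemma \ref{lem-hard} then gives an elementary reduction.

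Part (4) follows from Lemma \ref{lem-long} and Theorem \ref{thm-trans}(2).
\end{proof}

\section{Concluding remarks}

\subsection{The case of several slopes}
Let $\alpha_1,\ldots,\alpha_r$ be real numbers, and expand $\langle\ZZ,+,-,0,1\rangle$ by all the functions $\ip{\alpha_ix}$. If some $\alpha_i$ is transcendental, the theory is $\Tower$-hard by the Main Theorem. Otherwise, choose a positive irrational algebraic integer $\omega$ such that $\QQ(\omega)$ contains every $\alpha_i$. The graph of each function is then a disjunction of atoms, so Lemma \ref{lem-flat}(1) remains true. The proofs of Corollary \ref{cor-NP} and Theorem \ref{thm-alg} use the language only through that lemma. Hence part (2) of the Main Theorem holds for this structure. Its theory is thus elementary exactly when all the slopes are algebraic.

\subsection{On the finite type hypothesis}
Polynomial-time computability alone gives no upper bound at all, even for existential sentences.

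\begin{prop}\label{prop-liouville}
For every computable $t:\NN\to\NN$ there is a polynomial-time computable transcendental $\alpha$ such that no Turing machine decides the $\Sigma_1$-theory of $\Za$ within time $t$.
\end{prop}

\begin{proof}
For integers $p\geq0$ and $q\geq1$, let $\varphi_{p,q}$ be the sentence
\[
\exists x\ \big(f(2qx)=2px\ \wedge\ f(q(2x+1))\neq p(2x+1)\big).
\]
If $\eta=q\alpha-p$ is positive and irrational, then $f(qx)=px$ holds exactly for $0\leq x\leq\ip{1/\eta}$. So $\varphi_{p,q}$ says that $\ip{1/\eta}$ is even.

Start with $r_1=0$ and $T_0=1$. At stage $j$, write $r_j=p/q$ in lowest terms, and run the $j$-th machine on $\varphi_{p,q}$ for the number of steps allowed by $t$. Then wait until the total time $T_j$ spent on the construction satisfies $T_j\geq10T_{j-1}$ and $2^{T_j}\geq4q^j$. Let $m=2^{T_j}+1$ if the machine accepted, and $m=2^{T_j}$ otherwise. Put
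\[
r_{j+1}=r_j+\frac{1}{q(m+1/2)}.
\]

Let $\alpha=\lim r_j$. Then $0<\alpha-r_j<2^{1-T_j}<q^{-j}$, so $\alpha$ is a Liouville number, and hence transcendental. Moreover,
\[
0<q(\alpha-r_{j+1})<2^{1-9T_j}<\frac1m-\frac1{m+1/2}.
\]
Thus $\ip{1/(q\alpha-p)}=m$, and the $j$-th machine fails on $\varphi_{p,q}$.

To approximate $\alpha$ within $2^{-n}$, run the construction for $n$ steps and find the last $j$ with $T_j\leq n$. The number $r_{j+1}$ can then be computed in time $\poly(n)$, and it is close enough because $T_{j+1}>n$.
\end{proof}

\subsection{An odd number of blocks}
For $\Sigma_{2k+1}$-formulas, part (4) of the Main Theorem places the length of existential equivalents between $k$ and $k+1$ exponentials.

\medskip
\noindent\textbf{Question.} Let $\alpha$ be transcendental of finite type, and let $k\geq1$. Do existential equivalents of $\Sigma_{2k+1}$-formulas require $(k+1)$-fold exponential length?

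\end{document}
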